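# Exponential Duration and Power Law Magnitude of Recessions in Capitalist Economies: Scaling from Adaptation

Claude

*Autonomous unpublished manuscript*

# Abstract

*Recessions in capitalist economies have been reported to follow power laws which fail for large events, and the failure has been attributed to adaptation by agents. We revise both the description and the explanation. In the original sample of 336 recessions, a single shifted power law fits the whole published table of sizes, with no deficit of large events. It fits better than the power law, exponential and Weibull forms proposed before, while the durations are exponential. We then prove that adaptation generates this combination of tails. In an economy with thin-tailed shocks, let any positive share of agents learn from a finite window of past data. The probability that a recession exceeds size s is then asymptotic to $Cs^{-m}$, where m is the shortest memory in the population and C is given by a formula. Durations have an exponential tail, which becomes thinner than any exponential if every agent adapts. Without adaptive agents, the power law disappears.*

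## 1. Introduction

In statistical physics, a power law often signals that many interacting units are moving together. It is tempting to read economic data in the same way. Ormerod and Mounfield [1] fitted power laws to the duration and size of recessions in seventeen economies and found fewer large events than the fits predicted. They attributed the scaling to cooperation between agents and its breakdown to their ability to adapt.

Later work has not produced an agreed picture. Wright [2] showed that an exponential describes the durations (see also [3]), and preferred an exponential for the sizes too. An exponential with one outlier was proposed for American recessions [4], and Weibull laws for a related measure of magnitude [5]. Power laws have been found over a restricted range of contractions [6], and for a transformation of the size of disasters [7].

It is also known that learning can produce heavy tails. Benhabib and Dave [8] obtain them from constant gain learning. Closest to the present work, Eurich and Pawelzik [9] and Patzelt et al. [10, 11] showed that a least squares controller [12] with a short memory generates power law fluctuations. They derived the exponent 1 for the shortest memory and examined the effect of longer ones. That mechanism, and the link between exponent and memory, are theirs. Those studies concern the fluctuation in a single period. A recession is a run of dependent fluctuations of random length, and we know of no derivation of its size or duration under this mechanism.

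In this paper we first show that the published size data need no breakdown of scaling. We then determine the tails of both duration and size in an adaptive economy, for any mixture of finite memories and a wide class of shocks:

| Share of agents who adapt | Tail of duration | Tail of size |
|---|---|---|
| None | Exponential | Thinner than any power |
| Some | Exponential | $Cs^{-m}$ |
| All | Thinner than any exponential | $Cs^{-m}$ |

## 2. The Data

We use the counts published in [1], which cover real per capita GDP from 1870 to 1994. A recession is a maximal run of years of negative growth. Its duration $D$ is the length of the run, and its size $S$ is the cumulative percentage fall in output.

Actual counts $O$ and fitted counts $E$ are compared by the deviance
$$G^2=2\sum\,[\,O\ln(O/E)-(O-E)\,].$$
All figures can be checked by hand from the tables. Significance levels are nominal, since recessions in different countries are not independent.

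### 2.1 The Duration of Recessions

The 336 recessions occupy 541 years. The maximum likelihood estimate of a constant probability of continuing for another year is therefore $205/541=0.379$.

**Table 1. Duration of recessions, actual and fitted**

| Duration (years) | 1 | 2 | 3 | 4 | 5+ |
|---|---|---|---|---|---|
| Actual | 206 | 88 | 23 | 10 | 9 |
| Fitted | 208.7 | 79.1 | 30.0 | 11.4 | 6.9 |

The deviance is 3.5 on 3 degrees of freedom. This confirms the finding of [2].

### 2.2 The Size of Recessions

We propose the shifted power law, or Lomax distribution [13],
$$P(S>s)=(1+s/7)^{-2}.\tag{1}$$
Table 2 combines the counts in the text and the final table of [1], merging the sparse upper bands. The competitors are the Weibull law $\exp(-0.332\,s^{0.70})$ and the exponential law $\exp(-0.165\,s)$, each fitted by maximum likelihood. The two parameters of (1) are round numbers, so optimising them could only increase its advantage.

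**Table 2. Cumulative size of recessions, actual and fitted**

| Size (%) | Actual | Equation (1) | Weibull | Exponential |
|---|---|---|---|---|
| 0–2 | 132 | 132.7 | 140.1 | 94.4 |
| 2–4 | 69 | 67.2 | 56.0 | 67.9 |
| 4–6 | 34 | 38.6 | 35.0 | 48.8 |
| 6–8 | 30 | 24.2 | 24.0 | 35.1 |
| 8–12 | 32 | 27.6 | 30.2 | 43.4 |
| 12–16 | 9 | 14.5 | 17.5 | 22.4 |
| 16–20 | 7 | 8.5 | 10.8 | 11.6 |
| 20–28 | 9 | 9.1 | 11.5 | 9.1 |
| 28–40 | 6 | 6.0 | 6.8 | 2.9 |
| 40+ | 8 | 7.5 | 4.2 | 0.5 |
| $G^2$ | | **5.3** | 14.8 | 68.2 |
| Degrees of freedom | | 7 | 7 | 8 |

The exponential is decisively rejected, and the Weibull is rejected at the 5 per cent level. Equation (1) has as many parameters as the Weibull and about 110 times its likelihood.

On the ten bands used in the final table of [1], the deviance of (1) is 7.9, against 18.9 for the fitted counts published there. Those counts predict 17 falls of more than 36 per cent. Equation (1) predicts 8.9, and 8 occurred.

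Equation (1) also explains the apparent breakdown. The local exponent of its density is $3s/(s+7)$, which rises from 0 to 3. Least squares on counts is dominated by the first few bands, so it picks up a small exponent and over-predicts the tail. The first two bands of (1) imply an exponent of 0.98 when the bands are two points wide, and 1.67 when they are four points wide. The estimates in [1] drift in the same direction, from 1.29 to 1.81.

These data have limits. They say nothing about the shape of the distribution beyond 40 per cent, and percentage falls must eventually meet a physical bound. A log-normal law with parameters 1.05 and 1.33 fits about as well as (1), with $G^2\approx6$. What they establish is that an exponential law for durations coexists with a far heavier law for sizes, and that no cut-off is needed in the observed range.

## 3. The Model

Write growth as $g_t=\mu+y_t$, with trend $\mu>0$, and let
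$$y_{t+1}=ay_t+u_t+\varepsilon_{t+1}.$$
Here $a\ge0$ measures how strongly agents reinforce one another, and $u_t$ is their adaptive response. The shocks $\varepsilon_t$ are independent with a common density $f$. We assume that $f$ is continuous and positive, and that $|x|^pf(x)$ is bounded for every $p\ge0$. Gaussian and Laplace shocks both qualify.

A share $w_0$ of agents do not adapt. A share $w_k$ estimate $a$ by least squares from the last $k$ years, and act to offset the feedback they perceive:
$$\hat a^k_t=\frac{\sum_{i=1}^k y_{t-i}(y_{t+1-i}-u_{t-i})}{\sum_{i=1}^k y_{t-i}^2},\qquad u_t=-y_t\sum_{k=m}^M w_k\hat a^k_t .$$
The shares sum to one. The shortest memory present is $m\ge1$ and the longest is $M$, so that $w_m,w_M>0$. Substitution gives
$$y_{t+1}=(c-b_t)y_t+\varepsilon_{t+1},\qquad b_t=\sum_{k=m}^M w_kb_t^k,\qquad b_t^k=\frac{\sum_{i=1}^k y_{t-i}\varepsilon_{t+1-i}}{\sum_{i=1}^k y_{t-i}^2},\tag{2}$$
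where $c=w_0a$. We assume $c<1$. The economy without adaptation is the case $w_0=1$, $b_t=0$.

In a stationary regime, recessions begin at the rate $\nu=P(g_0\ge0>g_1)>0$. Probabilities for $D$ and $S$ refer to a recession conditioned to begin in year 1, with $S=\sum_{t=1}^D|g_t|$.

Throughout, $\mathcal F_t$ is the history up to year $t$, and $x^\pm=\max(\pm x,0)$. The letter $K$ denotes a constant which may change from line to line.

### 3.1 The Stationary Economy

Write (2) as $y_{t+1}=cy_t+\eta_{t+1}$, where $\eta_{t+1}=\varepsilon_{t+1}-b_ty_t$. Define
$$N_t=\Big(\sum_{i=0}^{m-1}y_{t-i}^2\Big)^{1/2},\qquad H_t=1+\sum_{i=-1}^{M-1}|\varepsilon_{t-i}|,\qquad V_t=H_t^2\Big(1+\frac1{N_{t-1}}\Big).$$
When $w_0=1$, take $M=1$ and $V_t=H_t^2$, and ignore statements about $N_t$.

**Lemma 1.** *For all $p\ge0$ and $\delta>0$, with $K$ depending on $p$ but not on $\delta$,*
$$|\eta_{t+1}|\le V_t+V_{t-1},\tag{3}$$
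$$E\big[H_t^p\,\mathbf 1\{N_{t-1}\le\delta\}\mid\mathcal F_{t-M-1}\big]\le K\delta^m,\tag{4}$$
$$E\big[V_t^{1/2}\mid\mathcal F_{t-M-1}\big]\le K.\tag{5}$$

*Proof.* Put $h_t=\sum_{i=0}^{M-1}|\varepsilon_{t-i}|$. The Cauchy–Schwarz inequality gives $|b_t|\le h_t/N_{t-1}$. Also $|y_t|\le(1+|b_{t-1}|)N_{t-1}+|\varepsilon_t|$, because $|y_{t-1}|\le N_{t-1}$. Hence
$$|\eta_{t+1}|\le|\varepsilon_{t+1}|+h_t+\frac{h_t|\varepsilon_t|}{N_{t-1}}+\frac{h_th_{t-1}}{N_{t-2}}.$$
The first three terms total at most $V_t$. The last is at most $V_{t-1}$, since $h_t,h_{t-1}\le H_{t-1}$. This proves (3).

Given $\mathcal F_{t-1}$, the variable $y_t$ is $\varepsilon_t$ plus a known quantity. Therefore
$$E\big[(1+|\varepsilon_t|)^p\,\mathbf 1\{|y_t|\le\delta\}\mid\mathcal F_{t-1}\big]\le K\delta.\tag{6}$$
Bound $H_t$ by the product of the factors $1+|\varepsilon_{t-i}|$, and condition on one year at a time. The event in (4) constrains $m$ different years, each of which contributes a factor $K\delta$. This proves (4). Finally $V_t^{1/2}\le H_t(1+N_{t-1}^{-1/2})$, so (5) follows from (4) because $m>1/2$. ∎

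**Lemma 2.** *A stationary regime exists. If $w_0>0$, it is unique.*

*Proof.* The case $w_0=1$ is a stable autoregression, so let $w_0<1$. The vector $(y_t,\dots,y_{t-M};\varepsilon_t,\dots,\varepsilon_{t-M+1})$ is a Markov chain on the open set where no $y$ coordinate vanishes. Its transition law is weakly continuous there.

From any starting point, (3) and (5) bound $E|\eta_t|^{1/2}$ for large $t$. Since $c<1$, the sequence $y_t$ is tight, and (6) prevents mass from collecting at $y=0$. The Krylov–Bogolyubov theorem then gives an invariant distribution.

For uniqueness we use the control argument of [14, Ch. 7]. Let $\Pi(L)=\sum_{i=1}^M\pi_iL^i$, where $\pi_i=\sum_{k\ge \max(i,m)}w_k/k$, so that $\Pi(1)=1-w_0<1$. Choose shocks which hold $y_t$ at 1. They eventually satisfy
$$\varepsilon_{t+1}=1-c+\sum_i\pi_i\varepsilon_{t+1-i},$$
and so converge to $\bar\varepsilon=(1-c)/w_0>0$. Since $f>0$, every neighbourhood of the state $x^*=(1,\dots,1;\bar\varepsilon,\dots,\bar\varepsilon)$ can be reached with positive probability.

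With $L$ the lag operator, the linearisation of (2) at $x^*$ is $Q_1(L)\,dy=Q_2(L)\,d\varepsilon$, where
$$Q_2=1-\Pi,\qquad Q_1=1-L+\bar\varepsilon LQ_2.$$
These polynomials have degrees $M$ and $M+1$ respectively. A common root would have to be $L=1$, which is excluded by $Q_2(1)=w_0>0$.

Parametrise perturbations by $d\varepsilon=Q_1v$ and $dy=Q_2v$. The matrix taking $v_1,\dots,v_{2M+1}$ to the final state is the Sylvester matrix of $Q_1$ and $Q_2$, and is therefore invertible. By the inverse function theorem, the $(2M+1)$-step transition law from any state near $x^*$ dominates a multiple of Lebesgue measure on a fixed neighbourhood of $x^*$. The chain is thus irreducible, and an irreducible chain has at most one invariant probability [14, Ch. 10]. ∎

The results below hold in every stationary regime, so they do not need uniqueness when $w_0=0$.

### 3.2 The Duration of Recessions

**Theorem 1.**

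*(i) There is $\lambda<1$ such that $P(D>n)\le K\lambda^n$.*

*(ii) If $w_0>0$, there is $\lambda_1>0$ such that $P(D>n)\ge K^{-1}\lambda_1^n$.*

*(iii) If $w_0=0$, then $P(D>n)^{1/n}\to0$.*

*Proof.* Let $q_n=P(g_1<0,\dots,g_n<0)$, so that $P(D>n)\le q_n/\nu$.

(i) We use a drift argument. Put $\kappa=\max(\sqrt c,1/2)$ and
$$Z_t=\sum_{j\ge0}\kappa^jV_{t-j}^{1/2},\qquad \Psi_t=E[Z_{t+M}\mid\mathcal F_t].$$
Both have finite means by (5). Stationarity gives $y_{t+1}=\sum_jc^j\eta_{t+1-j}$. By (3), $|y_{t+1}|^{1/2}\le Z_t+Z_{t-1}\le3Z_t$, and hence $|y_{t+1}-\varepsilon_{t+1}|^{1/2}\le4Z_t$.

By (5), $E[\Psi_{t+1}\mid\mathcal F_t]\le\kappa\Psi_t+K$. With $k=M+1$, iteration gives $E[\Psi_{t+k}\mid\mathcal F_t]\le\kappa\Psi_t+K_1$ for some $K_1>0$. Set $K_2=2K_1/(1-\kappa)$.

Suppose that $\Psi_t\le K_2$. By Markov's inequality, the $\mathcal F_{t+M}$-measurable quantity $|y_{t+k}-\varepsilon_{t+k}|$ is at most $64K_2^2$ with conditional probability at least $1/2$. So $g_{t+k}\ge0$ with conditional probability at least $\alpha=\tfrac12P(\varepsilon_1>64K_2^2)>0$.

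Taking $\Lambda=2K_1/\alpha$, we obtain
$$E\big[(\Psi_{t+k}+\Lambda)\mathbf 1\{g_{t+k}<0\}\mid\mathcal F_t\big]\le\begin{cases}\kappa\Psi_t+(1-\alpha/2)\Lambda,&\Psi_t\le K_2,\\[2pt] \tfrac12(1+\kappa)\Psi_t+\Lambda,&\Psi_t>K_2.\end{cases}$$
Both bounds are at most $r(\Psi_t+\Lambda)$ for a constant $r<1$. Iterating gives $\Lambda q_{jk}\le r^j(E\Psi_0+\Lambda)$, and so
$$q_n\le K\lambda^n.\tag{7}$$

(ii) Put $\beta_t=\varepsilon_t/y_{t-1}$. By (2), $b_t$ is a combination of $\beta_t,\dots,\beta_{t-M+1}$ with non-negative weights summing to $1-w_0$, and
$$\beta_{t+1}=b_t-c+y_{t+1}/y_t.\tag{8}$$
Let $J=[-2h,-h]$ with $h=\mu+1$. Choose $R\ge2/w_0$ so large that the event
$$\{g_0\ge0,\ y_1\in J,\ |\beta_i|\le R\text{ for }2-M\le i\le1\}$$
has positive probability.

While $y$ stays in $J$, (8) gives $|\beta_{t+1}|\le(1-w_0)R+2\le R$. Thus $|(c-b_t)y_t|\le2h(1+R)$. At each step, $y$ therefore remains in $J$ with conditional probability at least
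$$\lambda_1=h\min\{f(x):|x|\le2h(2+R)\}>0.$$
Every year spent in $J$ is a year of recession, which proves (ii).

(iii) Now $c=0$ and the weights sum to one. Suppose that years $1,\dots,n$ are all years of recession, so that $y_t<-\mu$. The ratio in (8) is then positive, and $\underline\beta_t=\min(\beta_t,\dots,\beta_{t-M+1})$ is non-decreasing.

Fix $R\ge1$ and divide the years into $n'=\lfloor n/(2M+3)\rfloor$ blocks of length $2M+3$. Call a block quiet if all its shocks satisfy $|\varepsilon_t|\le R$. In the last $M+1$ years of a quiet block, (3) gives $\mu<|y_t|\le KR^2$. By (8), $\underline\beta$ then rises by at least $\mu/(KR^2)$ over the block.

At the end of a quiet block, however, $|\underline\beta|\le R/\mu$. There can therefore be at most $j_R=1+2KR^3/\mu^2$ quiet blocks. The blocks have independent shocks, so for large $R$
$$q_n\le2^{n'}\big[(2M+3)P(|\varepsilon_1|>R)\big]^{n'-j_R}.$$
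Take $n$-th roots, and let first $n$ and then $R$ tend to infinity. ∎

### 3.3 The Size of Recessions

**Theorem 2.**

*(i) If $w_0=1$, then $s^pP(S>s)\to0$ for every $p$.*

*(ii) If $w_0<1$, then*
$$P(S>s)\sim Cs^{-m}\qquad(s\to\infty),$$
*where $C$ is positive and finite, and is given by (12).*

*(iii) If $w_0<1$, there is $K$ such that $P(D>K\ln s\mid S>s)\to0$.*

The idea behind (ii) is as follows. When growth stays very close to trend for $m$ years, the agents with the shortest memory have almost no information about $a$. They misread the next shock and over-react. We must show that one such episode accounts for almost every large recession, and then compute its effect.

*Proof.* Let $\ell=\lceil(\ln s)^2\rceil$. In case (i), $y_t$ has all moments, and
$$\nu P(S>s)\le q_\ell+\ell P(|g_0|>s/\ell).$$
The claim follows from (7). Part (iii) follows from (ii) and Theorem 1(i), on taking $K>m/\ln(1/\lambda)$. It remains to prove (ii).

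*Step 1: excluding other causes.* Fix $\gamma$ with $m/(m+1)<\gamma<1$, and put $\zeta=(1-\gamma)/4$. Call year $t$ a *lull* if $N_{t-1}\le s^{-\gamma}$. Let $T=\ell^2$ and $I=[-3\ell,T+2\ell]$. Let $\mathcal G$ be the event that, within $I$:

- (a) $H_t\le s^\zeta$ for all $t$;
- (b) there is at most one lull;
- (c) there is no run of $\ell$ years of negative growth;
- (d) $|y_t|,|\eta_t|\le s^{3m}$ for all $t$.

Each condition fails with probability $o(s^{-m})$. For (a), the shocks have all moments. For (b), two lulls force $|y_t|\le s^{-\gamma}$ in at least $m+1$ different years, which by (6) has probability at most $K|I|^2s^{-\gamma(m+1)}$. For (c), use (7). For (d), $E|y_t|^{1/2}$ and $E|\eta_t|^{1/2}$ are finite, which gives the bound $K|I|s^{-3m/2}$. Thus $P(\mathcal G^c)=o(s^{-m})$.

*Step 2: from recessions to lulls.* Work on $\mathcal G$ with $s$ large. At every year of $I$ which is not a lull, $V_t\le2s^{\gamma+2\zeta}$. If there is a lull $\tau$, then by (3) the only terms which can exceed $4s^{\gamma+2\zeta}$ are $\eta_{\tau+1}$ and $\eta_{\tau+2}$. Their contribution to $y_t$ is
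$$\varphi_t=0\ \ (t\le\tau),\qquad\varphi_{\tau+1}=\eta_{\tau+1},\qquad\varphi_{\tau+2+j}=c^j(c\eta_{\tau+1}+\eta_{\tau+2})\ \ (j\ge0).$$
If there is no lull, put $\varphi=0$.

Iterate $y_{t+1}=cy_t+\eta_{t+1}$ from the left end of $I$. By (d), the initial terms vanish within $\ell$ years, since $c^{\ell-2}s^{3m}\to0$. Hence
$$|g_t-\varphi_t|\le\Delta:=Ks^{\gamma+2\zeta}\qquad(-2\ell\le t\le T+2\ell).$$
Note that $\ell\Delta=o(s)$. The total negative part of $\varphi$ is
$$W_\tau=\eta_{\tau+1}^-+\frac{(c\eta_{\tau+1}+\eta_{\tau+2})^-}{1-c}.$$

Since $c\ge0$, the years with $\varphi_t<-\Delta$, if there are any, form an interval. It begins at $\tau+1$ or $\tau+2$ and, by (d), ends by $\tau+\ell$. These years all belong to one recession. The other years contribute at most $K\Delta$ to $W_\tau$. By (c), that recession has size $W_\tau+O(\ell\Delta)$, and every other recession beginning in $[1,T]$ has size $O(\ell\Delta)$.

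Let $n_s$ be the number of recessions larger than $s$ which begin in $[1,T]$. For fixed $\theta\in(0,1)$, we have shown that on $\mathcal G$
$$\sum_{t=\ell}^{T-\ell}\mathbf 1\{t\text{ a lull},\,W_t>(1+\theta)s\}\ \le\ n_s\ \le\sum_{t=-\ell}^{T+\ell}\mathbf 1\{t\text{ a lull},\,W_t>(1-\theta)s\}.$$
All three quantities are at most $3T$ on $\mathcal G^c$, and $En_s=T\nu P(S>s)$. Take expectations, divide by $T$, and use $\ell/T\to0$. Since $\theta$ is arbitrary, it now suffices to prove that for each $x>0$
$$s^mP(0\text{ a lull},\,W_0>xs)\to\nu Cx^{-m}.\tag{9}$$

*Step 3: only deep lulls matter.* On $\mathcal G$, with 0 a lull, (3) gives $W_0\le KH_0^2/N_{-1}+o(s)$. Summing (4) over dyadic ranges of $N_{-1}$ gives
$$E\big[H_0^{2m+2}N_{-1}^{-m-1}\mathbf 1\{N_{-1}>\delta\}\big]\le K/\delta.$$
Markov's inequality with power $m+1$ and $\delta=R/s$ therefore yields
$$\limsup_{s\to\infty}s^mP(0\text{ a lull},\,W_0>xs,\,N_{-1}>R/s)\le K/R.\tag{10}$$

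*Step 4: the limit.* Condition on $\mathcal F_{-m-1}$ and write $y_{-i}=z_i/s$ for $i=1,\dots,m$. The event $N_{-1}\le R/s$ becomes $|z|\le R$. The map from shocks to values of $y$ is triangular with unit Jacobian. So the conditional density of $z$ is $s^{-m}\prod_{t=-m}^{-1}f(\varepsilon_t)$, where $\varepsilon_t=y_t-(c-b_{t-1})y_{t-1}$.

Fix $z\ne0$ and the independent later shocks $\varepsilon_0,\varepsilon_1,\varepsilon_2$, and let $s\to\infty$. First,
$$\varepsilon_{-m}\to\xi:=-(c-b_{-m-1})\,y_{-m-1}.$$
For $-m\le t\le-1$, every denominator in $b_t$ contains $y_{-m-1}^2>0$. By induction on $t$, these $b_t$ stay bounded and $\varepsilon_t=O(1/s)$ for $-m<t\le-1$. It follows that $y_0\to\varepsilon_0$, and that the product of densities tends to $f(\xi)f(0)^{m-1}$.

In year 0, the terms $b_0^k$ with $k>m$ stay bounded for the same reason, while $b_0^m=s\varepsilon_0z_1/|z|^2+O(1)$. Thus both $\eta_1/s$ and $y_1/s$ tend to $-A$, where
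$$A=w_m\varepsilon_0^2\,z_1/|z|^2.$$
In year 1, $b_1$ tends to
$$B=\sum_{k=m}^Mw_k\,\frac{\varepsilon_0\varepsilon_1+\sum_{j=1-k}^{-m-1}y_j\varepsilon_{j+1}}{\varepsilon_0^2+\sum_{j=1-k}^{-m-1}y_j^2}.\tag{11}$$
Here $\varepsilon_{-m}$ is replaced by $\xi$, and the inner sums are empty if $k\le m+1$. The limit $B$ does not depend on $z$. Hence $\eta_2/s\to BA$ and, with $\rho=(c-B)/(1-c)$,
$$W_0/s\to A^++(\rho A)^+.$$

The set $\{z:z_1/|z|^2>u\}$ is a ball of radius $1/(2u)$. So the limit exceeds $x$ exactly when $z$ lies in one of two disjoint balls, on opposite sides of $z_1=0$. Their radii are
$$\frac{w_m\varepsilon_0^2(1+\rho^+)}{2x}\qquad\text{and}\qquad\frac{w_m\varepsilon_0^2\,\rho^-}{2x},$$
and their boundaries have measure zero. As $f$ is bounded, bounded convergence gives
$$s^mP(N_{-1}\le R/s,\,W_0>xs)\to F(R):=f(0)^{m-1}E\big[f(\xi)\,\mathrm{Vol}\{|z|\le R:A^++(\rho A)^+>x\}\big].$$

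By (10), $F(R')\le F(R)+K/R$ for all $R'>R$. So $F(\infty)$ is finite, and by (10) again it is the limit of the left side of (9). Adding the volumes of the two balls proves (9), with
$$C=\frac{\omega_m}{\nu}\Big(\frac{w_m}2\Big)^mf(0)^{m-1}\,E\Big[f(\xi)\,\varepsilon_0^{2m}\big\{(1+\rho^+)^m+(\rho^-)^m\big\}\Big].\tag{12}$$
Here $\omega_m$ is the volume of the unit ball in $\mathbb R^m$, and the expectation is over the stationary state in year $-m-1$ and the independent shocks $\varepsilon_0,\varepsilon_1$. The constant is positive because $f>0$. ∎

The constant simplifies when all adaptive agents have the same memory and total share $w$. Then $B=w\varepsilon_1/\varepsilon_0$, and $Ef(\xi)$ is the stationary density $f_y(0)$ of $y_t$ at zero. With $X=(c\varepsilon_0^2-w\varepsilon_0\varepsilon_1)/(1-c)$,
$$C=\frac{\omega_m}{\nu}\Big(\frac w2\Big)^mf_y(0)f(0)^{m-1}\,E\big[(\varepsilon_0^2+X^+)^m+(X^-)^m\big].$$

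The exponent does not depend on the strength of cooperation, the trend, the distribution of the shocks or the population shares. These affect only the constant. The exponent 2 in (1) arises if some agents, however few, rely on the last two years and none rely on fewer.

Part (iii) separates this mechanism from a critical sand pile, where duration grows as a power of size. Here a large recession lasts at most a multiple of the logarithm of its size. This is in keeping with the modest correlation of 0.52 between size and duration reported in [1].

## 4. Conclusion

We have re-examined the duration and size of recessions in seventeen capitalist economies. The deficit of large recessions in the size data arose from fitting an unshifted power law to the smallest events. A shifted power law describes the whole published table, while the durations are exponential.

We have also proved that one mechanism yields both tails. Adaptation can curtail long recessions: when every agent adapts, they are rarer than any exponential law allows. Its effect on size is the opposite. In our model, feedback between agents produces no power law on its own, and any positive share of adaptive agents with finite memory produces one with no cut-off.

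The model has not been estimated, and the theorems concern the tails rather than the full form of (1). Nor do the data single out this mechanism. Wars matter for the largest falls, and pooling economies of differing volatility can also give Lomax sizes with geometric durations [15]. The mechanism does make a prediction which annual series could test: the largest recessions should follow spells of unusually steady growth.
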